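\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Newt}{Newt}

\title[K-stability in the families 2.18 and 3.4]{A short proof of K-stability for Fano 3-folds in~the~families \textnumero 2.18 and \textnumero 3.4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using initial forms of polynomials, we give a short proof of the theorem of Cheltsov, Fujita, Kishimoto and Park
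on the K-stability of smooth Fano 3-folds in the families \textnumero 2.18 and \textnumero 3.4.
\end{abstract}

\subjclass[2010]{14J45, 32Q20.}

\maketitle

\tableofcontents

We work over the field $\mathbb{C}$.

\section{Introduction}
\label{section:intro}

There are $105$ deformation families of smooth Fano 3-folds \cite{IskovskikhProkhorov},
and the book \cite{Book} decides, for each of them, whether its general member is K-polystable.
For the families \textnumero 2.18 and \textnumero 3.4, it was conjectured there that every smooth member is K-stable.
Cheltsov, Fujita, Kishimoto and Park confirmed this, and our aim is to give a simpler proof of their result:

\begin{maintheorem*}[\cite{CFKP}]
If a smooth Fano 3-fold belongs to the family \textnumero 2.18 or to the family \textnumero 3.4, then it is K-stable.
\end{maintheorem*}

The two families are described as follows, see \cite{IskovskikhProkhorov}.
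\begin{itemize}
\item A smooth member $V$ of the family \textnumero 2.18 is a double cover of $\mathbb{P}^1\times\mathbb{P}^2$
whose branch surface is smooth and has degree $(2,2)$.
\item A smooth member of the family \textnumero 3.4 is the blow up of such a 3-fold $V$ along a smooth fiber
of the conic bundle $V\to\mathbb{P}^2$. Hence, it is a double cover of $\mathbb{P}^1\times\mathbb{F}_1$.
\end{itemize}
In either case, we have a double cover $X\to Y$ of a toric 3-fold $Y$, with a smooth branch surface $R$.
By \cite[Theorem~1.2]{LiuZhu}, see also \cite{Dervan,Zhuang},
the 3-fold $X$ is K-polystable if and only if the log Fano pair $(Y,\frac{1}{2}R)$ is.
Since $\mathrm{Aut}(X)$ is finite \cite{CPS}, K-polystability of $X$ implies its K-stability.
So, as in \cite{CFKP}, it is enough to prove that $(Y,\frac{1}{2}R)$ is K-stable.

In \cite{CFKP}, this is done by applying Abban--Zhuang theory \cite{AbbanZhuang} to many flags,
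each of which requires its own Zariski decompositions.
The two hardest cases involve weighted blow ups of $Y$ followed by chains of small birational maps.
Abban--Zhuang theory is also used in \cite{DJKQ}, where the K-moduli space of the family \textnumero 2.18 is described.
More recently, Fujita found formulas for the invariants of toric flags \cite{Fujita2024},
which were applied to double covers of scrolls in \cite{ACDFKP}.

Our proof needs neither flags nor Zariski decompositions.
Near a point of $Y$, we choose weights for which the initial form of the equation of $R$ is a monomial or a binomial $\alpha y+\beta x^iz^j$.
The initial form of a basis type divisor is then a product of a monomial and of binomials $y-\lambda x^iz^j$,
and one substitution in an integral bounds its log canonical threshold.
This leads to a criterion, Proposition~\ref{proposition:key},
that involves only the exponents $i,j$, the barycenter of the moment polytope, and the length of its chords in one direction.
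The same criterion handles both families.

Several ideas here are borrowed.
The use of a basis compatible with two filtrations is due to Abban and Zhuang \cite{AbbanZhuang}.
Passing to initial terms and applying semicontinuity is the method of Blum and Jonsson for toric varieties \cite[\S~7]{BlumJonsson}.
We degenerate to divisors invariant under a two-dimensional torus instead of the full torus,
so our criterion resembles the one for varieties of complexity one \cite{IltenSuess},
and it is close in spirit to the estimates in \cite{Fujita2024,ACDFKP}.
Finally, the elementary Lemma~\ref{lemma:reduced} is an observation from \cite{CFKP}, which we prove again.

Section~\ref{section:estimate} contains the criterion.
We apply it to the family \textnumero 2.18 in Section~\ref{section:2-18},
and to the family \textnumero 3.4 in Section~\ref{section:3-4}.

\section{Initial forms and \texorpdfstring{$\beta$}{beta}-invariants}
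\label{section:estimate}

Let $Y=\mathbb{P}^1\times T$, where $T=\mathbb{P}^2$ or $T=\mathbb{F}_1$,
and let $R\subset Y$ be a smooth irreducible surface that has degree $2$ on the fibers of $Y\to T$.
Fix $c\in(0,1)\cap\mathbb{Q}$ such that $L=-K_Y-cR$ is ample.
For a prime divisor $\mathbf{F}$ over $Y$, write $C_Y(\mathbf{F})$ for its center and $A_Y(\mathbf{F})$ for its log discrepancy, and set
$$
\beta(\mathbf{F})=A_Y(\mathbf{F})-c\ord_{\mathbf{F}}(R)-S_L(\mathbf{F}),
\qquad
S_L(\mathbf{F})=\frac{1}{L^3}\int_0^\infty\vol(L-u\mathbf{F})\,du.
$$
By the valuative criterion \cite{Fujita2019,Li}, the pair $(Y,cR)$ is K-stable if $\beta(\mathbf{F})>0$ for every $\mathbf{F}$.

A basis of a vector space is \emph{compatible} with a filtration if every subspace in the filtration is spanned by a part of the basis.
We need four standard facts.
\begin{itemize}
\item[(A)] Any two filtrations of a finite-dimensional vector space admit a common compatible basis \cite[\S~3]{AbbanZhuang}.
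\item[(B)] For each sufficiently divisible $m$, let $s_1,\ldots,s_N$ be a basis of $H^0(Y,mL)$ compatible with the filtration by $\ord_{\mathbf{F}}$.
Then $\frac{1}{mN}\sum_k\ord_{\mathbf{F}}(s_k)\to S_L(\mathbf{F})$ as $m\to\infty$, see \cite[\S~2]{FujitaOdaka} or \cite[\S~3]{BlumJonsson}.
\item[(C)] The log canonical threshold $\lct_0(\Phi)$ of a non-zero polynomial $\Phi$ on $\mathbb{A}^3$ is the supremum of all $t>0$
such that $|\Phi|^{-2t}$ is integrable near $0$.
If $\lct_0(\Phi)\geqslant t$, then $t\ord_{\mathbf{F}}(\Phi)\leqslant A_{\mathbb{A}^3}(\mathbf{F})$
for every prime divisor $\mathbf{F}$ over $\mathbb{A}^3$ whose center contains $0$ \cite[\S~8]{Kollar}.
\item[(D)] The number $\lct_0(\Phi)$ is lower semicontinuous in algebraic families of polynomials \cite{DemaillyKollar}.
\end{itemize}

Every point $P\in Y$ is the origin of a toric chart $U=\mathbb{A}^1_x\times\mathbb{A}^2_{y,z}\subset\mathbb{P}^1\times T$
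for a suitable torus action. We will write these charts down in Sections~\ref{section:2-18} and \ref{section:3-4}.
For sufficiently divisible $m$, restriction to $U$ identifies $H^0(Y,mL)$ with the span of the monomials in $x,y,z$
whose exponent vectors lie in $m\Pi$, where
$$
\Pi=[0,2-2c]\times\Pi_T\subset\mathbb{R}^3_{\geqslant 0}
$$
for a convex polygon $\Pi_T$. Let $\mathbf{b}=(1-c,b_y,b_z)$ be the barycenter of $\Pi$,
and let $f\in\mathbb{C}[x,y,z]$ be an equation of $R\cap U$.

Fix non-negative integers $(i,j)\ne(0,0)$, and set $M=x^iz^j$.
We say that positive real weights of the variables $x,y,z$ are \emph{of type $(i,j)$} if
$$
\frac{\wt(x)}{\wt(z)}\not\in\mathbb{Q}\qquad\text{and}\qquad\wt(y)=\wt(M).
$$
Fix such weights. Two monomials have the same weight exactly when their exponent vectors differ by an integer multiple of $(i,-1,j)$.
Thus, the Newton polytope $\Newt(\Psi)$ of a non-zero weighted homogeneous polynomial $\Psi$,
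that is, the convex hull of its exponent vectors, is a segment or a point.
Recall that $\Newt(\Psi\Psi')=\Newt(\Psi)+\Newt(\Psi')$.

For a non-zero polynomial $\Phi$, let $\init(\Phi)$ be the sum of its terms of the smallest weight.
Then $\init(\Phi\Phi')=\init(\Phi)\init(\Phi')$, and
\begin{equation}
\label{equation:semicontinuity}
\lct_0(\Phi)\geqslant\lct_0\big(\init(\Phi)\big).
\end{equation}
Indeed, nearby rational weights that satisfy $\wt(y)=\wt(M)$ give the same initial form of $\Phi$.
So, a one-parameter group of rescalings of the variables degenerates $\Phi$ to $\init(\Phi)$, and (D) applies.

\begin{lemma}
\label{lemma:lct}
Let $\Psi\ne 0$ be a weighted homogeneous polynomial, and let $\kappa>0$.
Suppose that $y-\lambda M$ has multiplicity less than $\kappa$ in $\Psi$ for every $\lambda\in\mathbb{C}^*$,
and that $\Newt(\Psi)$ contains a point whose three coordinates are less than $\kappa$.
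Then $\lct_0(\Psi)\geqslant\frac{1}{\kappa}$.
\end{lemma}

\begin{proof}
Since $\Psi$ is a monomial times a polynomial in $M/y$, up to a constant we have
$$
|\Psi|^{1/\kappa}=|x|^{\alpha}|z|^{\gamma}\prod_{\lambda\in\mathbb{C}}|y-\lambda M|^{\mu_\lambda},
$$
where the exponents are non-negative and almost all zero. Set $\mu=\sum\mu_\lambda$.
Then $\frac{1}{\kappa}\Newt(\Psi)$ consists of the points $(\alpha+i(\mu-s),\,s,\,\gamma+j(\mu-s))$ with $\mu_0\leqslant s\leqslant\mu$.
Hence, the assumptions give $\alpha<1$, $\gamma<1$, and
\begin{equation}
\label{equation:exponents}
\mu_\lambda<1\ \text{ for all $\lambda\in\mathbb{C}$},\qquad \alpha+i(\mu-1)<1,\qquad \gamma+j(\mu-1)<1.
\end{equation}

We claim that $|\Psi|^{-2/\kappa}$ is integrable near $0$. We may assume that $\mu>1$.
Indeed, otherwise we insert factors $|y-\lambda M|^{\mu_\lambda}$, with new values of $\lambda$ and with $0<\mu_\lambda<1$,
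so that $\mu$ becomes slightly larger than $1$.
This increases the integrand near $0$, and it preserves \eqref{equation:exponents} because $\alpha,\gamma<1$.

For $xz\ne 0$, the substitution $y=tM$ gives
$$
\int_{\mathbb{C}}\prod_\lambda|y-\lambda M|^{-2\mu_\lambda}\,d^2y=|M|^{2-2\mu}\int_{\mathbb{C}}\prod_\lambda|t-\lambda|^{-2\mu_\lambda}\,d^2t.
$$
The last integral is finite, since all $\mu_\lambda<1$ and $\mu>1$.
It remains to integrate the function $|x|^{-2(\alpha+i(\mu-1))}|z|^{-2(\gamma+j(\mu-1))}$ over a bidisc,
and the result is finite by \eqref{equation:exponents}.
\end{proof}

From now on, monomials may have any non-zero coefficient, and vectors are compared coordinatewise.

\begin{proposition}
\label{proposition:key}
Let $h\in\mathbb{C}[x,y,z]$ be such that $\init(h)$ is a monomial, with exponent vector $\mathbf{e}$,
and let $\varepsilon\in\mathbb{Q}_{>0}$. Suppose that
\begin{itemize}
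\item[$(1)$] no two points of $\Pi$ differ by $t(i,-1,j)$ with $t>2-2c$,
\item[$(2)$] $\init(f)$ is a monomial or a linear combination of $y$ and $M$,
\item[$(3)$] $\mathbf{b}+c\mathbf{p}+\varepsilon\mathbf{e}\leqslant(1,1,1)$ for some point $\mathbf{p}\in\Newt(\init(f))$.
\end{itemize}
Then $\beta(\mathbf{F})\geqslant\varepsilon\ord_{\mathbf{F}}(h)$ for every prime divisor $\mathbf{F}$ over $Y$ such that $P\in C_Y(\mathbf{F})$.
\end{proposition}

\begin{proof}
Take $m$ sufficiently divisible; in particular, $cm$ and $\varepsilon m$ are integers.
By (A), the space $H^0(Y,mL)\subset\mathbb{C}[x,y,z]$ has a basis $s_1,\ldots,s_N$ compatible both with the filtration by $\ord_{\mathbf{F}}$
and with the filtration by the weight of the initial form.
The second compatibility means that $\init(s_1),\ldots,\init(s_N)$ is a union of bases of the weight spaces of $H^0(Y,mL)$.

Let $W$ be one of these weight spaces. Since $\Pi$ is convex, $W$ is spanned by
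$$
Gy^{\ell},\ Gy^{\ell-1}M,\ \ldots,\ GM^{\ell}
$$
for some monomial $G$ and some $\ell\geqslant 0$. By $(1)$, we have $\ell\leqslant(2-2c)m$.
Set $n=\frac{\ell(\ell+1)}{2}$, so that $n\leqslant(1-c)m\dim(W)$.
In a basis of the space of binary forms of degree $\ell$, at most $\ell+1-r$ elements are divisible by the $r$-th power of a given linear form,
for $1\leqslant r\leqslant\ell$.
Summing over $r$, we see that the product of the elements of any basis of $W$ equals $G^{\ell+1}\varphi(y,M)$,
where $\varphi$ is a binary form of degree $2n$ whose linear factors all have multiplicity at most $n$.
Applying this bound to the two variables of $\varphi$, we see that the Newton polytope of the product contains the exponent vector of $G^{\ell+1}y^nM^n$.
This vector is the sum of the exponent vectors of the $\ell+1$ monomials that span $W$.

Now, we multiply over all weight spaces. We find that each $y-\lambda M$ with $\lambda\ne 0$ has multiplicity at most $(1-c)mN$ in $\init(s_1\cdots s_N)$,
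and that $\Newt(\init(s_1\cdots s_N))$ contains the sum of all lattice points of $m\Pi$.
Write this sum as $mN\mathbf{b}_m$. Then $\mathbf{b}_m\to\mathbf{b}$ as $m\to\infty$. Set
$$
\Phi=s_1\cdots s_N\,f^{cmN}h^{\varepsilon mN}.
$$
By $(2)$, each $y-\lambda M$ with $\lambda\ne 0$ has multiplicity at most $(1-c)mN+cmN=mN$ in $\init(\Phi)$.
Moreover, $\Newt(\init(\Phi))$ contains the point $mN(\mathbf{b}_m+c\mathbf{p}+\varepsilon\mathbf{e})$.

Fix $\theta>1$. By $(3)$, for $m\gg 0$ we can apply Lemma~\ref{lemma:lct} to $\init(\Phi)$ with $\kappa=\theta mN$.
Then \eqref{equation:semicontinuity} and (C) give
$$
\theta A_Y(\mathbf{F})\geqslant\frac{\ord_{\mathbf{F}}(\Phi)}{mN}
=\frac{1}{mN}\sum_{k=1}^N\ord_{\mathbf{F}}(s_k)+c\ord_{\mathbf{F}}(R)+\varepsilon\ord_{\mathbf{F}}(h).
$$
To finish, let $m\to\infty$ using (B), and then let $\theta\to 1$.
\end{proof}

With one exception, we will use Proposition~\ref{proposition:key} through the next two corollaries.
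In both of them, $\mathbf{F}$ is any prime divisor over $Y$ such that $P\in C_Y(\mathbf{F})$.

\begin{corollary}
\label{corollary:key}
Suppose that $i\geqslant 1$, that $\init(f)$ is a monomial or a linear combination of $y$ and $M$,
and that $\Newt(\init(f))$ contains a point $\mathbf{p}=(p_x,p_y,p_z)$ with
$$
p_x\leqslant 1,\qquad b_y+cp_y<1,\qquad b_z+cp_z<1.
$$
Then $\beta(\mathbf{F})>0$.
\end{corollary}

\begin{proof}
Suppose first that $C_Y(\mathbf{F})$ does not dominate $T$.
Then $\ord_{\mathbf{F}}(h)>0$ for some non-zero $h\in\mathbb{C}[y,z]$.
Since $i\geqslant 1$, the form $\init(h)$ is a monomial in $y$ and $z$, and condition $(1)$ of Proposition~\ref{proposition:key} holds.
Condition $(3)$ holds for small $\varepsilon>0$, so $\beta(\mathbf{F})>0$.

If $C_Y(\mathbf{F})$ dominates $T$, then $\mathbf{F}$ is a surface in $Y$ that has some degree $k\geqslant 1$ on the fibers of $Y\to T$.
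Let $F$ be a fiber of $Y\to\mathbb{P}^1$. Then $|\mathbf{F}-kF|\ne\varnothing$ by the K\"unneth formula, so
$$
S_L(\mathbf{F})\leqslant\frac{S_L(F)}{k}=\frac{1}{k}\int_0^{2-2c}\Big(1-\frac{u}{2-2c}\Big)du=\frac{1-c}{k}.
$$
If $\mathbf{F}\ne R$, this gives $\beta(\mathbf{F})\geqslant c$. If $\mathbf{F}=R$, then $k=2$ and $\beta(\mathbf{F})\geqslant\frac{1-c}{2}$.
\end{proof}

\begin{corollary}
\label{corollary:transversal}
Suppose that $b_y<1$, $b_z<1$, and $f(x,0,0)$ is not divisible by $x^2$. Then $\beta(\mathbf{F})>0$.
\end{corollary}

\begin{proof}
Take weights of type $(1,0)$ with $\wt(z)>\wt(x)=\wt(y)$.
Then $\init(f)$ is either a constant, or a linear combination of $x$ and $y$ in which $x$ occurs.
Apply Corollary~\ref{corollary:key} with $\mathbf{p}=(0,0,0)$ or $\mathbf{p}=(1,0,0)$, respectively.
\end{proof}

\section{Fano 3-folds in the family \textnumero 2.18}
\label{section:2-18}

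In this section, $Y=\mathbb{P}^1\times\mathbb{P}^2$, and $R$ is a smooth surface of degree $(2,2)$.
Main Theorem needs only $c=\frac{1}{2}$, but the argument recovers the whole of \cite[Theorem~2.1]{CFKP}:

\begin{theorem}
\label{theorem:2-18}
If $c\in(0,1)\cap\mathbb{Q}$, then $(Y,cR)$ is K-stable.
\end{theorem}

Apart from smoothness at a point, we use just one property of the surface $R$.

\begin{lemma}
\label{lemma:reduced}
For every line $\Lambda\subset\mathbb{P}^2$, the surface $R$ cuts out a reduced curve on $\mathbb{P}^1\times\Lambda$.
\end{lemma}

\begin{proof}
Choose homogeneous coordinates on $\mathbb{P}^2$ such that $\Lambda=\{y=0\}$.
Write the equation of $R$ as $g_0+yg_1=0$, where $g_0$ does not depend on $y$, and $g_1$ has degree $(2,1)$.
If $g_0$ is zero or has a multiple factor, then it vanishes to order at least $2$ along a curve in $\mathbb{P}^1\times\Lambda$.
Since $\mathcal{O}(2,1)$ is ample, $g_1$ vanishes at some point of this curve. Then $R$ is singular at that point, a contradiction.
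\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:2-18}]
Let $\mathbf{F}$ be a prime divisor over $Y$, and take $P\in C_Y(\mathbf{F})$.
Choose standard affine coordinates $x$ on $\mathbb{P}^1$ and $y,z$ on $\mathbb{P}^2$ that vanish at $P$.
Since $L$ has degree $(2-2c,3-2c)$, the polygon $\Pi_T$ is the triangle with vertices $(0,0)$, $(3-2c,0)$, $(0,3-2c)$. Thus
$$
b_y=b_z=1-\frac{2c}{3}.
$$

By Corollary~\ref{corollary:transversal}, we may assume that $x^2$ divides $f(x,0,0)$.
Then $P\in R$, and the linear part of $f$ is a non-zero form in $y$ and $z$.
After a linear change of these two coordinates, this linear part is $y$.
Then $g=f(x,0,z)$ has no constant or linear terms, it has degree at most $2$ in $x$,
and it is not divisible by $z^2$ by Lemma~\ref{lemma:reduced}.

Choose weights $\wt(z)>2\wt(x)$ with irrational ratio.
Then $\init(g)=\alpha x^iz^j$ with $\alpha\ne 0$, where $j$ is the smallest exponent of $z$ in $g$.
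So $j\leqslant 1$ and $i\leqslant 2$, and $i+j\geqslant 2$ gives $i\geqslant 1$.
Set $\wt(y)=\wt(x^iz^j)$. Every term of $f-g$ is divisible by $y$, so
$$
\init(f)=y+\alpha x^iz^j.
$$
The midpoint $\mathbf{p}=(\frac{i}{2},\frac{1}{2},\frac{j}{2})$ of $\Newt(\init(f))$ satisfies $\mathbf{p}\leqslant(1,\frac{1}{2},\frac{1}{2})$.
Since $1-\frac{2c}{3}+\frac{c}{2}<1$, Corollary~\ref{corollary:key} gives $\beta(\mathbf{F})>0$.
\end{proof}

\section{Fano 3-folds in the family \textnumero 3.4}
\label{section:3-4}

Let $\overline{R}\subset\mathbb{P}^1\times\mathbb{P}^2$ be a smooth surface of degree $(2,2)$, and let $V$ be the corresponding double cover.
Let $O\in\mathbb{P}^2$ be a point over which the conic bundle $V\to\mathbb{P}^2$ has a smooth fiber.
This means that $\mathbb{P}^1\times\{O\}$ meets $\overline{R}$ transversally in two points.
Let $\sigma\colon Y=\mathbb{P}^1\times\mathbb{F}_1\to\mathbb{P}^1\times\mathbb{P}^2$ be the blow up of $\mathbb{P}^1\times\{O\}$,
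let $E$ be its exceptional surface, and set $R=\sigma^*(\overline{R})$.
Then $R$ is the blow up of $\overline{R}$ at two points,
and the blow up of $V$ along the fiber over $O$ is the double cover of $Y$ branched over $R$.
So, the next theorem completes the proof of Main Theorem.

\begin{theorem}
\label{theorem:3-4}
The pair $(Y,\frac{1}{2}R)$ is K-stable.
\end{theorem}

Here $c=\frac{1}{2}$ and $L\sim_{\mathbb{Q}}\sigma^*\mathcal{O}(1,2)-E$.
Hence, sections of $mL$ are forms of degree $(m,2m)$ that vanish to order at least $m$ along $\mathbb{P}^1\times\{O\}$.

Let $\psi\colon Y\to\mathbb{P}^1$ be the morphism given by the pencil of lines through $O$,
and let $\Sigma$ be the set of critical points of $\psi\vert_R$ that lie outside $E$.
A general fiber of $\psi\vert_R$ is smooth, and every fiber is a reduced curve away from $E$ by Lemma~\ref{lemma:reduced}.
Therefore, the set $\Sigma$ is finite.

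Fix a prime divisor $\mathbf{F}$ over $Y$ and a point $P\in C_Y(\mathbf{F})$.
Let $x$ be an affine coordinate on the first factor of $Y$ that vanishes at $P$.

\begin{lemma}
\label{lemma:3-4-E}
If $P\in E$, then $\beta(\mathbf{F})>0$.
\end{lemma}

\begin{proof}
For suitable affine coordinates $s,t$ on $\mathbb{P}^2$ centered at $O$,
the point $P$ is the origin of the chart of the blow up in which $s=z$ and $t=yz$.
A monomial $s^at^d$ with $m\leqslant a+d\leqslant 2m$ gives the section $y^dz^{a+d-m}$.
So, $\Pi_T$ has vertices $(0,0)$, $(1,0)$, $(2,1)$, $(0,1)$, and $(b_y,b_z)=(\frac{7}{9},\frac{5}{9})$.
The polynomial $f(x,0,0)$ is the equation of $\overline{R}$ restricted to $\mathbb{P}^1\times\{O\}$, so it is not divisible by $x^2$.
Now apply Corollary~\ref{corollary:transversal}.
\end{proof}

If $P\not\in E$, we choose coordinates $[1:y:z]$ on $\mathbb{P}^2$ such that $y$ and $z$ vanish at $P$, and $O=[0:0:1]$.
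A monomial $y^az^d$, viewed as a form of degree $2m$, vanishes at $O$ to order $2m-d$.
So, $\Pi_T$ has vertices $(0,0)$, $(2,0)$, $(1,1)$, $(0,1)$, and
$$
\mathbf{b}=\Big(\frac{1}{2},\frac{7}{9},\frac{4}{9}\Big).
$$
In this chart, $\psi$ is given by $y$. Thus, $P\in\Sigma$ if and only if $g=f(x,0,z)$ has no constant or linear terms.

\begin{lemma}
\label{lemma:3-4-general}
If $P\not\in E\cup\Sigma$, then $\beta(\mathbf{F})>0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{corollary:transversal}, we may assume that neither $1$ nor $x$ occurs in $f$.
Then $z$ occurs in $f$, because $P\not\in\Sigma$.
For weights of type $(1,0)$ with $\wt(z)<\wt(x)=\wt(y)$, the form $\init(f)$ is a constant multiple of $z$.
Since $\frac{4}{9}+\frac{1}{2}<1$, Corollary~\ref{corollary:key} applies with $\mathbf{p}=(0,0,1)$.
\end{proof}

\begin{lemma}
\label{lemma:3-4-special}
If $P\in\Sigma$, then $\beta(\mathbf{F})\geqslant\frac{2}{9}\ord_{\mathbf{F}}(x)$.
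\end{lemma}

\begin{proof}
Since $R$ is smooth at $P$, we can scale $f$ so that its linear part is $y$.
The polynomial $g$ has degree at most $2$ in $z$, and it is not divisible by $x^2$ by Lemma~\ref{lemma:reduced}.
Choose weights $\wt(x)>2\wt(z)$ with irrational ratio.
Then $\init(g)=\alpha x^iz^j$ with $\alpha\ne 0$, where $i$ is the smallest exponent of $x$ in $g$.
So $i\leqslant 1$, $j\leqslant 2$, and $(i,j)\ne(0,0)$.
Setting $\wt(y)=\wt(x^iz^j)$, we get $\init(f)=y+\alpha x^iz^j$.

We apply Proposition~\ref{proposition:key} with $h=x$ and $\varepsilon=\frac{2}{9}$.
Condition $(1)$ holds, because the first and the third coordinates of every point of $\Pi$ lie in $[0,1]$.
We have just checked $(2)$. For $(3)$, take $\mathbf{p}=\frac{4}{9}(0,1,0)+\frac{5}{9}(i,0,j)$. Then
\[
\mathbf{b}+\frac{1}{2}\mathbf{p}+\frac{2}{9}(1,0,0)=\Big(\frac{13+5i}{18},\ 1,\ \frac{8+5j}{18}\Big)\leqslant(1,1,1).\qedhere
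\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:3-4}]
If $C_Y(\mathbf{F})\not\subset\Sigma$, we choose $P\not\in\Sigma$,
and Lemmas~\ref{lemma:3-4-E} and \ref{lemma:3-4-general} give $\beta(\mathbf{F})>0$.
Otherwise $C_Y(\mathbf{F})=P\in\Sigma$, because $\Sigma$ is finite.
Then $\ord_{\mathbf{F}}(x)>0$, and Lemma~\ref{lemma:3-4-special} gives $\beta(\mathbf{F})>0$.
\end{proof}

\begin{remark}
The cases ($\mathbb{D}_4$) and ($\mathbb{A}_3$), which occupy Sections~3.2 and 3.3 and the appendix of \cite{CFKP},
both correspond to $(i,j)=(1,2)$ in Lemma~\ref{lemma:3-4-special}.
The weighted blow ups used there have weights $(1,3,1)$ and $(2,4,1)$,
and their exceptional divisors have $\beta=\frac{7}{2}-\frac{59}{18}=\frac{2}{9}$ and $\beta=5-\frac{41}{9}=\frac{4}{9}$.
So, the inequality in Lemma~\ref{lemma:3-4-special} is an equality for both divisors.
\end{remark}

\end{document}
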